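\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof that 1-Planar Graphs\\ Have Constant Book Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The book thickness of a graph is the least number of classes into
which its edges can be split so that, in some linear order of the
vertices, no two edges of a class have alternating ends. Bekos,
Bruckdorfer, Kaufmann and Raftopoulou proved that it is at most $39$
for every $1$-planar graph. We give a short, self-contained proof of
this theorem, with $23$ in place of $39$. The vertices are ordered by
walking around a plane tree of depth four, and one lemma about such
walks replaces the case analyses of the earlier proofs.
\end{abstract}

\section{Introduction}
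\label{sec:intro}

Given a linear order of the vertices of a graph, two edges $(a,c)$
and $(b,d)$ \emph{alternate} if $a<b<c<d$. A \emph{book embedding}
consists of (i)~such an order and (ii)~a partition of the edges into
\emph{pages}, none of which contains two alternating edges. The
\emph{book thickness} of the graph is the least possible number of
pages~\cite{BK79}.

Heath~\cite{Hea84} embedded planar graphs in seven pages by peeling
them into levels. Yannakakis~\cite{Yan89} refined this method to
obtain four pages, which is optimal~\cite{BKKPRU20,Yan20}.

A graph is \emph{$1$-planar} if it has a drawing in the plane with at
most one crossing on each edge. Bekos, Bruckdorfer, Kaufmann and
Raftopoulou~\cite{BBKR17} proved that $39$ pages suffice for these
graphs. Alam, Brandenburg and Kobourov~\cite{ABK15} gave a bound of
$16$, in a manuscript in which gaps are reported in~\cite{Bra23}.
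Bekos et al.~\cite{BDGGMR24} proved constant bounds for the more
general framed graphs and map graphs, and Brandenburg lowered the
bound for $1$-planar graphs to $11$~\cite{Bra20} and then to
$10$~\cite{Bra23}. All these proofs use a version of Yannakakis'
vertex order and examine the relative positions of blocks, faces and
edges in it. Separation pairs require a second recursion or
additional placement rules.

In this paper we give a much shorter proof of the theorem
of~\cite{BBKR17}. It yields $23$ pages, so it does not improve on the
best known bound. The main point is that an order of Yannakakis' kind
can be \emph{defined} as the preorder of a plane tree in which the
vertices of the inner level are leaves. In such an order, the ends of
two disjoint paths can alternate only if one path passes through an
ancestor of an end of the other (Lemma~\ref{lem:tree}). We only need
paths of length two, so very few possibilities arise. As a result, we
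neither triangulate the graph nor classify its crossings, and
separation pairs, parallel edges and disconnected levels need no
special treatment. The theorem for planar graphs is not used either.

Much of the setting is borrowed. Enclosing a crossing in a
quadrangle goes back to Ringel~\cite{Rin65}. Blocks, their leaders
and parities, the placement of a block after the first outer vertex
that sees it, and forward and back edges are due to
Yannakakis~\cite{Yan89}. The closest works
are~\cite{BDGGMR24,Bra20}. From them we take frames, the discovery of
blocks by faces, and the $3$-coloring of an outerplanar graph on the
faces. Lemma~\ref{lem:first} has a counterpart in~\cite{BDGGMR24},
and the edges at the first outer vertex of a face are also set apart
in~\cite{Bra20}. Lemma~\ref{lem:tree} itself is an easy consequence
of the Jordan curve theorem; our contribution is to reduce the
analysis to it.

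The book thickness of a graph is the maximum over its biconnected
components~\cite{BK79}, so it is enough to treat simple biconnected
graphs with at least three vertices. Beyond this, we use only
textbook facts on plane graphs and biconnected components, and the
$3$-colorability of outerplanar graphs.

\section{Definitions and Two Basic Lemmas}
\label{sec:preliminaries}

Plane graphs may have parallel edges. A cycle of length two counts as
biconnected, while a single edge does not. Thus every face of a
biconnected plane graph is bounded by a cycle; the cycle bounding the
unbounded face is the \emph{outer cycle}.

A \emph{frame} of a simple graph $G$ is a loopless biconnected plane
graph $S$ on the same vertex set, together with an assignment of each
edge of $G$ to a bounded face of $S$ that has at most four vertices
and contains both ends of the edge. The other faces of $S$ may have
any length.

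\begin{lemma}
\label{lem:frame}
Every simple biconnected $1$-planar graph $G$ has a frame.
\end{lemma}
\begin{proof}
Take a $1$-planar drawing with the fewest crossings, so that every
crossing involves two edges with four distinct ends. Surround each
crossing pair by a $4$-cycle through these ends, drawn closely along
the four uncrossed half-edges. Surround each uncrossed edge by a thin
$2$-cycle through its ends. These cycles form a plane graph $S$. Each
of them encloses a face of $S$, to which we assign the edges of $G$
drawn inside it. For any vertex $v$, the ends of an edge of $G-v$ are
joined by a path that avoids $v$ in the surrounding cycle. Hence
$S-v$ is connected, and $S$ is biconnected.
\end{proof}

Let $T$ be a rooted spanning tree of a plane graph. Walk once around
$T$, starting at the root, and list the nodes when they are first
met. We call this list a \emph{preorder} of $T$. Every node counts as
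its own ancestor and descendant. The descendants of a node form an
interval of the preorder that begins with that node.

\begin{lemma}
\label{lem:tree}
Let $T$ be a rooted spanning tree of a plane graph $H$, and let
$a<b<c<d$ in a preorder of $T$. If $P$ and $Q$ are disjoint paths of
$H$ from $a$ to $c$ and from $b$ to $d$, respectively, then one of
them contains an ancestor of an end of the other.
\end{lemma}
\begin{proof}
Suppose not. The nodes that are ancestors of at least two of
$a,b,c,d$ form a subtree $R$ containing the root. Since descendants
form intervals, each node of $R$ is an ancestor of an end of $P$ and
of an end of $Q$. So both paths avoid $R$. Contract $R$ to a node
$z$. The tree paths from $z$ to $a,b,c,d$ meet only in $z$, and they
leave $z$ in this cyclic order. The union of $P$ with the first and
third of them contains a cycle through their two edges at $z$. The
same holds for $Q$ with the second and fourth. By our supposition,
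these two cycles meet only in $z$. But they cross at $z$,
contradicting the Jordan curve theorem.
\end{proof}

\section{An Upper Bound of 23 Pages}
\label{sec:bound}

Let $G$ be any simple graph with a frame $S$, and let
$u_1,\dots,u_k$ be the vertices of the outer cycle of $S$, listed
along the cycle from any vertex and in either direction. We shall
construct a book embedding of $G$ with $u_1<\dots<u_k$.

The vertices $u_i$ are \emph{outer}. A bounded face of $S$ is
\emph{near} if it has an outer vertex, and \emph{far} otherwise. A
vertex is \emph{inner} if it lies on a near face and is not outer.
Let $S'=S-\{u_1,\dots,u_k\}$. A \emph{block} is a maximal biconnected
subgraph of $S'$; bridges and isolated vertices are not blocks. The
\emph{disc} of a block is the closed region enclosed by its outer
cycle.

\begin{lemma}
\label{lem:blocks}
\emph{(i)}~Every far face is a bounded face of exactly one block, and
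every bounded face of a block is a far face of $S$.
\emph{(ii)}~Every edge on the outer cycle of a block $B$ borders a
near face. The inner vertices in $B$ are exactly the vertices of this
cycle.
\end{lemma}
\begin{proof}
A far face is bounded by a cycle of $S'$, which lies in exactly one
block. Hence it is a bounded face of that block and shares no edge
with any other block. The disc of a block $B$ contains no outer
vertex, so all faces of $S$ in it are far. A bounded face $\varphi$
of $B$ contains a face $f$ of $S$ that shares an edge with $B$. As
$f$ is far, it is a face of $B$, and so $f=\varphi$. This proves~(i).

The face of $S$ just outside an edge of the outer cycle of $B$ is
bounded, since the edge has no outer end. It is not a bounded face of
$B$, so it is near. Thus the vertices of this cycle are inner. The
other vertices of $B$ lie only on far faces.
\end{proof}

In particular, the part of $S$ in the disc of $B$ is $B$ itself, and
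the discs and the near faces have pairwise disjoint interiors. We
first deal with the edges of $G$ assigned to near faces, and then
recurse into the blocks.

\subsection{The Two-Level Case}
\label{sec:two}

For a near face $f$, let $\alpha(f)$ be the least $i$ such that $u_i$
lies on $f$. For an inner vertex $x$, let $\alpha(x)$ be the minimum
of $\alpha(f)$ over the near faces containing $x$. For a block $B$,
let $\alpha(B)$ be the minimum of $\alpha(f)$ over the near faces
sharing an edge with $B$.

Each component of $S'$ contains a neighbor of an outer vertex, and
such a neighbor is inner. Choose in each component an inner vertex
with least $\alpha$, and call it the \emph{first vertex} of the
component. The \emph{leader} $\ell(B)$ of a block $B$ is the unique
vertex of $B$ closest in $S'$ to the first vertex of its component.
It is inner, because it is either that first vertex or incident to an
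edge outside $B$. Put $W_B=V(B)\setminus\{\ell(B)\}$. By the tree
structure of biconnected components, the sets $W_B$ are pairwise
disjoint. By Lemma~\ref{lem:blocks}, they cover all vertices that are
neither outer nor inner.

\paragraph{Linear order.}
We define a plane graph $H$. Keep the outer and inner vertices, and
erase the rest of $S$. Put a node $r$ in the unbounded face, a node
$f$ in each near face $f$, and a node $B$ in the disc of each block
$B$. Join each new node, within its region, to all vertices on the
boundary of the region. Now choose parents as follows, breaking ties
arbitrarily.
\begin{enumerate}
\item The parent of an outer vertex is $r$.
\item The parent of a near face $f$ is $u_{\alpha(f)}$.
\item The parent of a block $B$ is a near face $f$ that shares an
edge with $B$ and has $\alpha(f)=\alpha(B)$. We add the edge $(f,B)$
to $H$, drawn through the midpoint of the shared edge.
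\item The parent of an inner vertex $x$ is $B$ if $x\in W_B$. If
there is no such block, it is a near face $f$ containing $x$ with
$\alpha(f)=\alpha(x)$.
\end{enumerate}
Each region contains just a star, so $H$ is plane. The parents define
a spanning tree $T$ of $H$, rooted at $r$, in which \emph{every inner
vertex is a leaf}. Let $<$ be a preorder of $T$ with
$u_1<\dots<u_k$.

\begin{lemma}
\label{lem:first}
If an inner vertex $x$ and an outer vertex $u$ lie on a common near
face, then $u$ is an ancestor of $x$, or $x<u$.
\end{lemma}
\begin{proof}
Let $j=\alpha(x)$. The index of $u$ is at least $j$, so it suffices
to show that the outer ancestor of $x$ has index at most $j$. This is
clear if the parent of $x$ is a face. Let the parent be a block $B$;
we must show that $\alpha(B)\le j$.

Let $\rho$ be the first vertex of the component containing $B$, and
let $i=\alpha(\rho)\le j$. Draw a simple closed curve $\gamma$ from
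$u_i$ through a near face to $\rho$, along a shortest path of $S'$ to
$\ell(B)$, through the interior of the disc of $B$ to $x$, through a
near face to $u_j$, and back along $u_j,u_{j-1},\dots,u_i$. Here we
use faces attaining $\alpha(\rho)$ and $\alpha(x)$; if they coincide,
then $i=j$ and the two arcs in this face are drawn to meet only in
$u_i$.

The path $u_{j+1},\dots,u_k$, which may be empty, avoids $\gamma$ and
so lies on one side of it. Since $\gamma$ cuts the disc of $B$ in
two, some edge of the outer cycle of $B$ lies on the other side. Let
$f$ be the near face at this edge. Either $\gamma$ passes through
$f$, and then $\alpha(f)\in\{i,j\}$; or $f$ lies on that other side,
and then it contains none of $u_{j+1},\dots,u_k$. In both cases
$\alpha(B)\le\alpha(f)\le j$.
\end{proof}

\paragraph{Edge classes.}
In $H$, contract the subtree of $T$ rooted at each near face to a
single node, and contract $\{r,u_1,\dots,u_k\}$ to one more node. The
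result is planar, and the last node is adjacent to all the others.
The others therefore induce an outerplanar graph, once loops and
repeated edges are discarded. Coloring it gives each near face $f$ a
color $c(f)\in\{1,2,3\}$ such that, for $f\ne f'$,
\begin{equation}
\label{eq:color}
c(f)\ne c(f')\quad\text{whenever a vertex of $f'$ is a descendant of $f$.}
\end{equation}

Let $e$ be an edge of $G$ assigned to a near face $f$. By
Lemma~\ref{lem:first}, it is of exactly one of four kinds:
\begin{itemize}
\item a \emph{chord}, if both ends are outer;
\item a \emph{back edge}, if it joins an inner vertex to its outer ancestor;
\item a \emph{forward edge}, if it joins an inner vertex to a later outer vertex;
\item an \emph{inner edge}, if both ends are inner.
\end{itemize}

\begin{lemma}
\label{lem:two}
The edges assigned to near faces can be split into ten classes, none
of which contains two alternating edges: two classes of chords, one
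of back edges, four of forward edges and three of inner edges.
\end{lemma}
\begin{proof}
Chords assigned to different faces can be drawn inside the outer
cycle without crossing, so they do not alternate. A face with at most
four vertices has at most one alternating pair of chords, and we put
its two members in different classes. Two back edges either share
their outer end or lie in disjoint intervals of the preorder, so one
class suffices for them.

Give a forward or inner edge assigned to $f$ the \emph{label} $0$ if
the parent of $f$ is one of its ends, and the label $c(f)$ otherwise.
Its class is determined by its kind and its label. Inner edges never
have label $0$, so there are $4+3$ classes.

Suppose that edges $e$ and $e'$ of one such class alternate, and let
them be assigned to $f$ and $f'$. If $f=f'$, their four ends are all
the vertices of $f$, so exactly one of the two edges has label $0$.
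Hence $f\ne f'$. Join the ends of $e$ by the path of length two
through $f$ in $H$, and those of $e'$ by the path of length two
through $f'$. These paths are disjoint. By Lemma~\ref{lem:tree} and
symmetry, the first contains a proper ancestor of an end $y$ of $e'$.
This ancestor is not a leaf, so it is $f$ or an outer end of $e$. In
particular, $y$ is inner.

If an outer end $u$ of $e$ is an ancestor of $y$, then both edges are
forward, say $e=(x,u)$ and $e'=(y,u')$. But then $x<u<y<u'$, and they
do not alternate. Otherwise $f$ is an ancestor of $y$, and the parent
of $f$ is not an end of $e$. The common label of $e$ and $e'$ is then
$c(f)=c(f')$, contradicting~\eqref{eq:color}.
\end{proof}

\subsection{The Multi-Level Case}
\label{sec:multi}

Every remaining edge of $G$ is assigned to a bounded face of a unique
block $B$. If it is incident to $\ell(B)$, we call it a \emph{leader
edge} of $B$. The other edges assigned to faces of $B$ form a graph
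$G_B$ on $V(B)$, and $B$ is a frame of $G_B$.

\paragraph{Linear order.}
Start with the order $<$ on the outer and inner vertices. The
children of a block $B$ in $T$ are the vertices of its outer cycle
other than $\ell(B)$. Being leaves, they are consecutive in $<$, and
they appear in their order along this cycle. Insert $\ell(B)$ into
this list at its place on the cycle, and order $G_B$ recursively,
with the resulting list in the role of $u_1,\dots,u_k$. Delete
$\ell(B)$ from the order obtained, and substitute the rest for the
children of $B$. Doing so for every block gives an order of $V(G)$.
It extends the order of the outer and inner vertices, and every $W_B$
is an interval of it.

\paragraph{Edge classes.}
The \emph{parity} of a block $B$ is opposite to that of $B'$ if
$\ell(B)\in W_{B'}$, and even if there is no such block $B'$. This is
well defined, because $\ell(B')$ is then closer to the first vertex
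than $\ell(B)$ is. We split the leader edges into two classes by the
parity of their blocks. With Lemma~\ref{lem:two}, this makes twelve
classes. Leader edges and edges assigned to near faces have
\emph{depth}~$0$. An edge of $G_B$ keeps the kind and the class that
it receives recursively, and its depth is one more than in $G_B$.

\begin{lemma}
\label{lem:same}
Two edges of the same class and the same depth do not alternate.
\end{lemma}
\begin{proof}
Two edges of positive depth either belong to the same $G_B$, where
induction applies, or lie in disjoint intervals $W_B$ and $W_{B'}$.
At depth $0$, Lemma~\ref{lem:two} covers all but the leader edges.
Suppose that leader edges $(\ell(B),y)$ and $(\ell(B'),y')$ of blocks
$B$ and $B'$ of equal parity alternate. Then $\ell(B)\ne\ell(B')$, so
$B\ne B'$. As the parities are equal, neither leader lies in either
of the disjoint intervals $W_B\ni y$ and $W_{B'}\ni y'$. Hence the
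two pairs still alternate if we replace $y$ by a child $x$ of $B$,
and $y'$ by a child $x'$ of $B'$. The paths $\ell(B),B,x$ and
$\ell(B'),B',x'$ of $H$ are disjoint. Their ends are leaves of $T$,
and the proper descendants of $B$ and $B'$ lie in $W_B$ and $W_{B'}$,
respectively. So neither path contains an ancestor of an end of the
other, contradicting Lemma~\ref{lem:tree}.
\end{proof}

It remains to compare different depths. Give the outer vertices
\emph{level} $0$, the inner vertices level $1$, and each vertex of
$W_B$ a level one more than its level in $G_B$. The last two rules
agree by Lemma~\ref{lem:blocks}(ii).

\begin{lemma}
\label{lem:span}
The ends of an edge of depth $d$ have level at most $d+p$, and all
vertices strictly between its ends have level at least $d+q$, where
$p$ and $q$ depend on its kind as follows.
\begin{center}
\upshape
\begin{tabular}{c|cccc}
 & chord & back & forward or inner & leader\\ \hline
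$p$ & $0$ & $1$ & $1$ & $2$\\
$q$ & $0$ & $1$ & $0$ & $0$
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Let $d=0$. No outer vertex lies strictly between an outer vertex and
one of its descendants, which gives $q=1$ for back edges. A leader
edge of $B$ is assigned to a face containing $\ell(B)$, which is a
near face of the frame $B$. So its ends have level at most $1$ in
$G_B$, and at most $2$ in $G$. The other entries are immediate. If
$d>0$, the edge belongs to some $G_B$. Its ends and all vertices
between them lie in $W_B$. In passing from $G_B$ to $G$, their levels
and the depth of the edge all increase by one, so induction applies.
\end{proof}

\begin{theorem}
\label{thm:main}
Every $1$-planar graph has book thickness at most $23$.
\end{theorem}
\begin{proof}
We may assume that the graph is simple and biconnected. Apply the
construction above to a frame given by Lemma~\ref{lem:frame}. Suppose
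that two edges of the same class, of depths $d\le d'$, alternate. An
end of the first lies strictly between the ends of the second, so
$d'+q\le d+p$ by Lemma~\ref{lem:span}. Also $d\ne d'$ by
Lemma~\ref{lem:same}. Thus $0<d'-d\le p-q$, and we obtain pages by
splitting each class according to the depth modulo $p-q+1$. The three
classes of chords and back edges take one page each, the seven
classes of forward and inner edges take two each, and the two classes
of leader edges take three each. The total is $3+14+6=23$.
\end{proof}

\section{Conclusions and Open Problems}

Reading the vertex order off a plane tree reduces the theorem
of~\cite{BBKR17} to two applications of Lemma~\ref{lem:tree}. The
bound of four on the length of a face was used only in
Lemma~\ref{lem:two}, to separate edges assigned to the same face. We
kept edges of different kinds on different pages, which shortens the
proof at the expense of the constant. It would be interesting to
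reach the ten pages of~\cite{Bra23}, or fewer, by an argument of
similar length. Another question is whether the method extends to
graphs drawn with at most $t$ crossings per edge, for fixed $t\ge2$.
The best bound that we know for such graphs on $n$ vertices is
$O(\log n)$~\cite{DF18}.

\end{document}
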